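\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist{topsep=3pt,itemsep=1pt,parsep=0pt,partopsep=0pt}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\def\cG{{\mathcal G}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\trdeg}{trdeg}

\title[A short proof of the Karpenko--Merkurjev theorem for gerbes]
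{A short proof of the Karpenko--Merkurjev theorem for finite $p$-gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic different from $p$. Yang recently
proved that the essential $p$-dimension of a finite $p$-gerbe over $k$ is
the least rank of a faithful vector bundle over a $p$-closure of $k$. That
proof is a reduction to the theorem of Karpenko and Merkurjev on gerbes
banded by $(\mu_p)^c$.

We give a short direct proof of Yang's theorem in full. It assumes none of
the results of Karpenko and Merkurjev, and so it also reproves their theorem
on finite $p$-groups. Brauer groups, $K$-theory and canonical dimension are
replaced by one elementary lemma on finite differences, applied to an Euler
characteristic. The relative form of Yang's theorem follows by the same method.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

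We fix a prime $p$, and we work only with fields in which $p$ is invertible.
By a \emph{finite $p$-gerbe} over a field $k$ we mean an algebraic gerbe of
finite type over $k$ whose geometric inertia groups are finite $p$-groups.
Its inertia is then finite \'etale. It need not be neutral, and its band need
not come from a group scheme over $k$.

\subsection{Background and motivation}

Essential dimension was introduced by Buhler and Reichstein for finite groups
\cite{BR}, and by Brosnan, Reichstein and Vistoli for algebraic stacks
\cite{BRV}. The definitions are recalled in Section~\ref{sec:background}.
Karpenko and Merkurjev proved that if $\mu_p\subset k$, then the essential
dimension and the essential $p$-dimension of a finite $p$-group both equal the
least dimension of a faithful representation \cite[Theorem~4.1]{KM}.
L\"otscher, MacDonald, Meyer and Reichstein treated twisted $p$-groups
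\cite[Theorem~7.1]{LMMR}, and Yang treated all finite $p$-gerbes \cite{Yang}.

Yang's proof has two layers. The first reduces the problem to gerbes banded by
$(\mu_p)^c$. It uses subbands, rigidification, an index theorem proved by
$G$-theory of stacks, and Giraud's classification of gerbes. The second layer is
the computation for $(\mu_p)^c$-gerbes, which is quoted from
\cite[Theorems~2.1 and~3.1]{KM}. That computation rests on the theory of
canonical $p$-dimension and on Quillen's description of the $K$-theory of
Severi--Brauer varieties. Our purpose is to replace both layers by a single
short argument.

\subsection{The main theorem}

A vector bundle on a finite $p$-gerbe $\cG/k$ is \emph{faithful} if geometric
inertia acts faithfully on its fibers. As in \cite{Yang}, let $\rdim(\cG)$ be the
least rank of such a bundle, and let $\rdim_p(\cG)$ be the minimum of
$\rdim(\cG_L)$ over the finite extensions $L/k$ of degree prime to $p$.

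\begin{theo}[{Yang \cite[Theorem~1.1]{Yang}}]\label{thm:main}
Let $\cG/k$ be a finite $p$-gerbe.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For any $p$-closure $k^{(p)}$ of $k$,
\[
\ed_k(\cG;p)=\rdim_p(\cG)=\rdim(\cG_{k^{(p)}}).
\]
\item Suppose that $\mu_p\subset k$ and that some finite Galois extension of
$p$-power degree makes the band of $\cG$ constant. Both conditions hold when $k$
is $p$-special. Then
\[
\ed_k(\cG)=\ed_k(\cG;p)=\rdim(\cG).
\]
\end{enumerate}
\end{theo}

The content of the theorem is the lower bound in (b). We write
$\cG=[\Spec l/G]$ for a finite group $G$ acting on a field $l$, so that vector
bundles become semilinear representations of $G$. Let
$V=V_1\oplus\dots\oplus V_c$ be a faithful one of least dimension, with simple
summands, and put $X=\prod_i\bP(V_i)$. The proof has three steps.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Minimality of $V$ yields central elements $z_i\in G$ such that $\dim V_i$
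divides the dimension of any representation on which $z_i$ is a nontrivial scalar.
\item Applied to the cohomology of line bundles, this shows that the two degrees
of a $G$-stable correspondence $Z\subset X\times X$ are congruent modulo $p$.
\item A field of definition of a suitable object of $\cG$ carries a valuation. By
(2) its residue field has transcendence degree at least $\dim X=\dim V-c$, and its
value group supplies the remaining $c$ parameters.
\end{enumerate}
The tools are Galois descent, the basic representation theory of finite
$p$-groups, extension of complete discrete valuations, and the definition of
intersection numbers by Euler characteristics.

\subsection{Relation to earlier proofs}

The plan of combining central elements of order $p$ with the incompressibility of
a product of projective spaces is due to Karpenko and Merkurjev. Step (1) is a
version of their minimal basis argument. The fact that simple bundles have
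$p$-power rank is proved in \cite[Section~5]{Yang}, and we give a different proof
of it. Step (3) adapts the valuation arguments used for abelian gerbes in
\cite{BRV} and \cite[Section~3]{KM}. Florence \cite{Florence} and L\"otscher
\cite{Lotscher} carried out this step for groups without stacks, by homogenizing
covariants, but their proofs still quote incompressibility.

The congruence in step (2) is an equivariant form of the incompressibility
theorem for products of Severi--Brauer varieties. The proofs of that theorem known
to us use either the topological filtration on $K_0$ \cite{KarpenkoFiltration,KM}
or decompositions of Chow motives \cite{KarpenkoUpper,KarpenkoProducts}. The
divisibility of twisted Euler characteristics by an index is a familiar tool; see
Koll\'ar \cite{KollarSB}, and Krashen and Lieblich \cite{KL}, who also take finite
differences. What we have not found in the literature is
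Lemma~\ref{lem:difference}, and the direct deduction of the congruence from it.

\subsection{Structure of the paper}

Section~\ref{sec:background} translates the problem into semilinear algebra and
recalls the upper bound. Sections~\ref{sec:minimal}, \ref{sec:congruence}
and~\ref{sec:lower} carry out the three steps and prove
Theorem~\ref{thm:main}(b). Part (a) is deduced in Section~\ref{sec:localization}.
Section~\ref{sec:relative}, which is not needed for the main theorem, proves its
relative form.

\section{Essential dimension and semilinear representations}\label{sec:background}

This section collects well-known facts and fixes notation.

\subsection{Fields of definition}

For $\xi\in\cG(K)$, let $\ed_k(\xi)$ be the least value of $\trdeg_kK_0$ over the
intermediate fields $k\subset K_0\subset K$ to which $\xi$ descends. Let
$\ed_k(\xi;p)$ be the minimum of $\ed_k(\xi_{K'})$ over the finite extensions
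$K'/K$ of degree prime to $p$. The suprema of these numbers over all $K$ and $\xi$
are $\ed_k(\cG)$ and $\ed_k(\cG;p)$. For every extension $k'/k$ we have
\begin{equation}\label{eq:base-change}
\ed_{k'}(\cG_{k'};p)\le\ed_k(\cG;p),
\end{equation}
because a field of definition $K_0$ can be replaced by the compositum $k'K_0$.

A field is \emph{$p$-special} if all its finite extensions have $p$-power degree.
Such a field contains $\mu_p$. A \emph{$p$-closure} of $k$ is a $p$-special
algebraic extension whose finite subextensions have degree prime to $p$.

\subsection{Gerbes as quotients}

\begin{lemm}\label{lem:presentation}
Let $\cG/k$ be a finite $p$-gerbe with geometric inertia group $P$. There are a
finite Galois extension $l/k$ containing $\mu_{|P|}$ and an extension of finite
groups
\[
1\to P\to G\to\Gal(l/k)\to1
\]
such that $\cG\simeq[\Spec l/G]$.
\end{lemm}

\begin{proof}
The gerbe has an object over a separable closure of $k$, and its $\Isom$-schemes
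are finite \'etale and surjective. So for a large enough finite Galois extension
$l/k$ there is an object $x\in\cG(l)$ which has constant automorphism group $P$ and
is isomorphic to all its Galois conjugates. Let $G$ be the group of pairs
$(\sigma,\phi)$ with $\sigma\in\Gal(l/k)$ and $\phi:\sigma^*x\xrightarrow{\sim}x$.
Then
\[
\Spec l\times_{\cG}\Spec l=\coprod_\sigma\underline{\Isom}(\sigma^*x,x)
=G\times\Spec l,
\]
so the covering $x:\Spec l\to\cG$ is a $G$-torsor.
\end{proof}

Let a finite group $G$ act on a field $l$ with fixed field $k$, and suppose that
the kernel $P$ of the action is a $p$-group. From now on, a \emph{representation}
of $G$ is a finite-dimensional $l$-vector space with a semilinear action of $G$,
and dimensions are taken over $l$. The gerbe $\cG=[\Spec l/G]$ has the following
description.
\begin{itemize}
\item Its vector bundles are the representations of $G$. The faithful ones are
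those on which $P$ acts faithfully, for instance $l\otimes_kk[G]$.
\item An object over $K$ is a Galois $G$-algebra $E/K$ together with an
equivariant $k$-algebra map $l\to E$.
\item Its band is the form of the constant band $P$ given by the outer action
$\Gal(l/k)=G/P\to\Out(P)$.
\end{itemize}

We use Galois descent in this form: if a finite group acts faithfully on a field,
then any nonzero vector space over that field with a semilinear action has a
nonzero invariant vector. We also use induction. If $U$ is a representation of a
subgroup $H\subset G$, then $\Ind_H^GU=\bigoplus_{g\in G/H}g\otimes U$, with
$\lambda(g\otimes u)=g\otimes g^{-1}(\lambda)u$ for $\lambda\in l$, is a
representation of $G$ of dimension $[G:H]\dim U$.

\begin{prop}\label{prop:upper}
We have $\ed_k(\cG;p)\le\ed_k(\cG)\le\rdim(\cG)$.
\end{prop}

\begin{proof}
The first inequality is clear. Let $V$ be a faithful representation, viewed as an
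affine space, and let $V^\circ\ne\varnothing$ be the complement of the subspaces
$V^g$ with $1\ne g\in P$. Then $G$ acts freely on $V^\circ$. So $V^\circ/G$ is a
$k$-variety of dimension $\dim V$, and it is open in the vector bundle
$[V/G]\to\cG$.

Let $\xi\in\cG(K)$. If $K$ is finite, then $\ed_k(\xi)=0$. Otherwise the fiber of
$V^\circ/G$ over $\xi$ has a $K$-point, being a nonempty open subset of an affine
space. Hence $\xi$ descends to the residue field of a point of $V^\circ/G$, and
$\ed_k(\xi)\le\dim V$.
\end{proof}

\section{Minimal faithful representations}\label{sec:minimal}

In this section $\cG$ satisfies the hypotheses of Theorem~\ref{thm:main}(b) and is
presented as in Lemma~\ref{lem:presentation}. Fix a primitive $p$th root of unity
$\zeta\in k$. By the hypothesis on the band, the image of $G$ in $\Out(P)$ is a
$p$-group, and hence so is its image in $\Aut(P)$. Since $\zeta\in k$, the degree
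of $k(\mu_{|P|})/k$ is a power of $p$. Thus
\begin{equation}\label{eq:p-action}
G\text{ acts on }P\text{ and on }\mu_{|P|}\text{ through $p$-groups.}
\end{equation}

\subsection{Dimensions of simple representations}

Over an algebraically closed field of characteristic different from $p$, every
irreducible linear representation of $P$ is induced from a one-dimensional
representation of a subgroup \cite[\S\S8.5 and~15.5]{SerreRep}. It therefore has
$p$-power dimension and is defined over any subfield containing $\mu_{|P|}$.

\begin{lemm}\label{lem:p-power}
The dimension of a simple representation $W$ of $G$ is a power of $p$.
\end{lemm}

\begin{proof}
Let $q\ne p$ be a prime, $Q$ a Sylow $q$-subgroup of $G$, and $U\subset W$ a simple
$l[P]$-submodule. By \eqref{eq:p-action}, $Q$ centralizes $P$ and
$\mu_{|P|}\subset l^Q$. Hence $U\simeq U_0\otimes_{l^Q}l$ for an $l^Q[P]$-module
$U_0$ of $p$-power dimension. Letting $Q$ act on the second factor makes $U$ a
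representation of $PQ=P\times Q$. The representation $I=\Ind_{PQ}^GU$ has
dimension prime to $q$.

As an $l[P]$-module, $I$ is a direct sum of copies of the submodules $gU\subset W$.
So $\Hom_{l[P]}(W',W)\ne0$ for every composition factor $W'$ of the representation
$I$. By Galois descent this space has a nonzero $G/P$-invariant element, which is
an isomorphism $W'\simeq W$. Thus $\dim W$ divides $\dim I$ and is prime to $q$.
\end{proof}

\subsection{Tight representations}

The next definition records what the lower bound requires of a representation. It
makes sense whenever $\zeta\in k$, without \eqref{eq:p-action}.

\begin{defi}\label{def:tight}
A representation $V=V_1\oplus\dots\oplus V_c$ is \emph{tight} if each
$n_i=\dim V_i$ is a power of $p$, and there are elements $z_1,\dots,z_c\in P$ of
order $p$, central in $G$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $z_i$ acts on $V_i$ as $\zeta$, and trivially on $V_j$ for $j\ne i$;
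\item $n_i$ divides the dimension of every representation on which $z_i$ acts as a
scalar different from $1$.
\end{enumerate}
\end{defi}

For Theorem~\ref{thm:main} only the case $N=P$ of the following proposition is
needed.

\begin{prop}\label{prop:tight}
Let $N\subset P$ be a normal subgroup of $G$. Among the representations of least
dimension on which $N$ acts faithfully, there is a tight one with
$z_1,\dots,z_c\in N$.
\end{prop}

\begin{proof}
By \eqref{eq:p-action} and a count of fixed points, every nontrivial subgroup of
$P$ that is normal in $G$ contains an element of order $p$ that is central in $G$.

Let $V$ be faithful on $N$ and of least dimension. By Maschke's theorem, replacing
$V$ by the sum of its composition factors does not change it as an $l[P]$-module.
So we may assume that $V=\bigoplus_iV_i$ with each $V_i$ simple. By
Lemma~\ref{lem:p-power}, each $n_i$ is a power of $p$.

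Let $N_i$ be the kernel of $N$ on $\bigoplus_{j\ne i}V_j$. It is normal in $G$, it
acts faithfully on $V_i$, and it is nontrivial by minimality. An element of
$N_i\cap Z(G)$ of order $p$ acts on $V_i$ as a power of $\zeta$, because its
eigenspaces are subrepresentations. Hence $N_i\cap Z(G)$ has exactly one subgroup
of order $p$. Let $z_i$ be the generator which acts on $V_i$ as $\zeta$. Then (i)
holds.

It suffices to check (ii) for a simple representation $W$. The kernel of $N_i$ on
$W$ is normal in $G$ and does not contain $z_i$, so it is trivial by the first
paragraph. Therefore $N$ acts faithfully on $W\oplus\bigoplus_{j\ne i}V_j$, and
$\dim W\ge n_i$ by minimality. Both numbers are powers of $p$, so $n_i$ divides
$\dim W$.
\end{proof}

\section{The degree congruence}\label{sec:congruence}

\subsection{A lemma on finite differences}

For a function $h$ on $\bZ$, put $(Th)(a)=h(a+1)$ and $\Delta=T-1$.

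\begin{lemm}\label{lem:difference}
Let $n$ be a power of $p$, let $d\ge0$, and let $h$ be an integer-valued polynomial
of degree at most $d$. Suppose that $n\mid h(a)$ whenever $p\nmid a$. If the
constant $\Delta^dh$ is prime to $p$, then $n\mid d+1$.
\end{lemm}

\begin{proof}
Regard $h$ as a function $\bZ\to\bZ/n$. It is supported on $p\bZ$. Expand
$\Delta^{d+1}=(T-1)^{d+1}$ in powers of $T$, and let $D$ be the sum of the terms
whose exponent is congruent to $d$ modulo $p$. Then $Dh$ is supported on
$-d+p\bZ$, while $(\Delta^{d+1}-D)h$ is supported on the complement of this set.
Their sum is zero, so $Dh=0$.

The highest term of $D$ is $-(d+1)T^d$. Hence
\[
D=b_0+b_1\Delta+\dots+b_d\Delta^d,\qquad b_j\in\bZ,\quad b_d=-(d+1).
\]
Apply $\Delta^d,\Delta^{d-1},\dots,\Delta^0$ in turn to the equation $Dh=0$. Since
$\Delta^{d+1}h=0$ and $\Delta^dh$ is a unit of $\bZ/n$, we find successively that
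$b_0,b_1,\dots,b_d$ vanish in $\bZ/n$.
\end{proof}

\subsection{Invariant correspondences}

We recall the standard facts on intersection numbers from
\cite[Section~VI.2]{KollarRC}. Let $Z$ be an integral projective scheme of
dimension $m$ over a field, and write line bundles on $Z$ additively. Then
$\chi(Z,a_1L_1+\dots+a_rL_r)$ is a polynomial in $a_1,\dots,a_r$ of total degree at
most $m$. The intersection number
\begin{equation}\label{eq:intersection}
(L_1\cdots L_m)=\sum_{J\subset\{1,\dots,m\}}(-1)^{m-|J|}\,
\chi\Bigl(Z,\sum_{j\in J}L_j\Bigr)
\end{equation}
is symmetric and multilinear. Pullback along a morphism $\pi$ between two such
schemes of dimension $m$ multiplies intersection numbers by $\deg\pi$. Here
$\deg\pi=0$ if $\pi$ is not dominant.

Let $V=\bigoplus_iV_i$ be a tight representation, and put
\[
X=\bP(V_1)\times_l\dots\times_l\bP(V_c),\qquad m=\dim X=\sum_i(n_i-1),
\]
where $\bP(V_i)$ is the space of lines in $V_i$. The group $G$ acts on $X$,
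compatibly with its action on $l$. The elements $z_i$ act trivially on $X$.

\begin{theo}\label{thm:congruence}
Let $Z\subset X\times_lX$ be a $G$-stable integral closed subscheme of dimension
$m$, with projections $\pi_1,\pi_2:Z\to X$. Then
\[
\deg\pi_1\equiv\deg\pi_2\pmod p.
\]
\end{theo}

\begin{proof}
Let $A_i$ and $B_i$ be the pullbacks of $\cO_{\bP(V_i)}(1)$ along $\pi_1$ and
$\pi_2$, and put $M_i=A_i-B_i$. These line bundles are $G$-equivariant. The element
$z_i$ acts as $\zeta^{-1}$ on both $A_i$ and $B_i$. It acts trivially on $B_j$ for
$j\ne i$, and trivially on every $M_j$. We have
\[
\deg\pi_1=\Bigl(\prod_i(B_i+M_i)^{n_i-1}\Bigr),\qquad
\deg\pi_2=\Bigl(\prod_iB_i^{\,n_i-1}\Bigr).
\]
Expanding the first product, we see that $\deg\pi_1-\deg\pi_2$ is a sum of numbers
of the form
\[
(B_i^{\,d}\cdot L_1\cdots L_{m-d}),
\]
where $0\le d<n_i-1$ and $z_i$ acts trivially on each $L_j$. We show that each of
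these numbers is divisible by $p$. Put
\[
h(a)=\sum_{J\subset\{1,\dots,m-d\}}(-1)^{m-d-|J|}\,
\chi\Bigl(Z,\,aB_i+\sum_{j\in J}L_j\Bigr).
\]
This is obtained by taking $m-d$ differences of a polynomial of total degree at
most $m$, so it has degree at most $d$. By \eqref{eq:intersection}, $\Delta^dh$ is
the number in question.

Every cohomology group contributing to $h(a)$ is a representation of $G$ on which
$z_i$ acts as $\zeta^{-a}$. So Definition~\ref{def:tight}(ii) gives $n_i\mid h(a)$
whenever $p\nmid a$. Since $0<d+1<n_i$, Lemma~\ref{lem:difference} shows that $p$
divides $\Delta^dh$.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{theo}\label{thm:lower}
Let a finite group $G$ act on a field $l$, with fixed field $k\ni\zeta$ and with
kernel a $p$-group $P$. Put $\cG=[\Spec l/G]$. If $V$ is a faithful tight
representation, then
\[
\ed_k(\cG;p)\ge\dim V.
\]
\end{theo}

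\begin{proof}
\emph{Reduction to a $p$-group.}
Let $S$ be a Sylow $p$-subgroup of $G$. It contains $P$, so
$\cG_{l^S}=[\Spec l/S]$. If $z_i$ acts as a scalar on a representation $W$ of $S$,
then it acts as the same scalar on $\Ind_S^GW$. Since $[G:S]$ is prime to $p$, it
follows that $V$ is also tight for $S$. By \eqref{eq:base-change} we may thus assume
that $G$ is a $p$-group.

\smallskip
\emph{The test object.}
Keep the notation $X$ and $m$ of Section~\ref{sec:congruence}, and put $F=l(X)$.
Choose a nonzero linear form $t_i$ on each $V_i$. Then $l(V)=F(t_1,\dots,t_c)$, the
group $G$ acts faithfully on this field, and $g(t_i)\in F^\times t_i$ for all
$g\in G$. So the action extends term by term to
\[
E=F(\!(t_1)\!)\cdots(\!(t_c)\!).
\]
It preserves the standard valuation $v:E^\times\to\bZ^c$, which is trivial on $F$
and has residue field $F$. Put $K=E^G$, and let $\xi\in\cG(K)$ be the object given by
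the Galois extension $E/K$ and the inclusion $l\subset E$.

Let $K'/K$ be finite of degree prime to $p$, and suppose that $\xi_{K'}$ descends to
$K_0\subset K'$. Since $[E:K]$ is a power of $p$, the algebra $E'=E\otimes_KK'$ is a
field. The descended object is then a $G$-stable subfield
\[
l\subset E_0\subset E'
\]
on which $G$ acts faithfully, with fixed field $K_0$. We must prove that
$\trdeg_lE_0\ge m+c$.

A complete discrete valuation extends uniquely to any finite extension, and the
residue degree divides the degree of the extension
\cite[Chapter~II, \S2]{SerreLF}. Applying this $c$ times, we see that $v$ extends
uniquely to $E'$, and that the residue field $F'$ of $E'$ is finite over $F$ of
degree prime to $p$. By uniqueness the extended valuation is $G$-invariant, so $G$
acts on $F'$. Each $z_i$ has order $p$ and fixes $F$ pointwise. As
$p\nmid[F':F]$, it follows that
\begin{equation}\label{eq:trivial}
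z_1,\dots,z_c\text{ act trivially on }F'.
\end{equation}
Let $F_0\subset F'$ be the residue field of $E_0$.

By Galois descent there are nonzero $G$-invariant vectors
$w_i\in V_i\otimes_lE_0$. Write $w_i$ in an $l$-basis of $V_i$, and let
$f_i\in E_0^\times$ be a coordinate of least valuation. Invariance of $w_i$ gives
\begin{equation}\label{eq:eigen}
z_i(f_i)=\zeta^{-1}f_i,\qquad z_j(f_i)=f_i\quad(j\ne i).
\end{equation}

\smallskip
\emph{The residue field gives $m$ parameters.}
The vector $w_i/f_i$ has integral coordinates, one of which is $1$, and each
$g\in G$ multiplies it by the unit $f_i/g(f_i)$. Its reduction therefore spans a
$G$-stable line in $V_i\otimes_lF_0$. These lines define an equivariant
$l$-morphism
\[
y:\Spec F'\to\Spec F_0\to X.
\]
The inclusion $F\subset F'$ defines a second one, $x:\Spec F'\to X$. Let
$Z\subset X\times_lX$ be the reduced closure of the image of $(x,y)$. It is
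integral and $G$-stable, and $F\subset l(Z)\subset F'$. Hence $\dim Z=m$ and
$\deg\pi_1$ is prime to $p$. By Theorem~\ref{thm:congruence}, $\pi_2$ is dominant.
So $y$ maps to the generic point of $X$, and $\trdeg_lF_0\ge m$.

\smallskip
\emph{The value group gives $c$ more.}
We claim that $v(f_1),\dots,v(f_c)$ are linearly independent over $\bZ$. If not,
then since the value group is torsion-free, $f=\prod_if_i^{a_i}$ is a unit for some
integers $a_i$ that are not all divisible by $p$. By \eqref{eq:eigen}, $z_i$
multiplies the nonzero residue of $f$ by $\zeta^{-a_i}$. This contradicts
\eqref{eq:trivial}.

Choose units $u_1,\dots,u_m\in E_0$ whose residues are algebraically independent
over $l$. Every nonzero polynomial in the $u_j$ over $l$ has valuation zero. So the
terms of a nonzero polynomial in the $f_i$ over $l[u_1,\dots,u_m]$ have distinct
valuations, and their sum is nonzero. Hence $u_1,\dots,u_m,f_1,\dots,f_c$ are
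algebraically independent over $l$, and
\[
\trdeg_kK_0=\trdeg_lE_0\ge m+c=\dim V.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Proposition~\ref{prop:tight} with $N=P$ gives a faithful tight representation of
dimension $\rdim(\cG)$. By Theorem~\ref{thm:lower} and
Proposition~\ref{prop:upper},
\[
\rdim(\cG)\le\ed_k(\cG;p)\le\ed_k(\cG)\le\rdim(\cG).
\]
If $k$ is $p$-special, then $\mu_p\subset k$ and the extension $l/k$ of
Lemma~\ref{lem:presentation} has $p$-power degree, so the hypotheses hold.
\end{proof}

Taking $l=k$ and $G=P$ recovers the theorem of Karpenko and Merkurjev.

\section{Prime-to-\texorpdfstring{$p$}{p} localization}\label{sec:localization}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
We show that
\[
\rdim(\cG_{k^{(p)}})\le\ed_k(\cG;p)\le\rdim_p(\cG)\le\rdim(\cG_{k^{(p)}}).
\]
The first inequality follows from part (b) over $k^{(p)}$ and from
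\eqref{eq:base-change}.

For the second, let $L/k$ be finite of degree prime to $p$, and let
$\xi\in\cG(K)$. The $K$-algebra $K\otimes_kL$ has dimension prime to $p$, so one of
its residue fields $K'$ has degree prime to $p$ over $K$. By
Proposition~\ref{prop:upper} over $L$, the object $\xi_{K'}$ descends to a field of
transcendence degree at most $\rdim(\cG_L)$ over $L$, hence also over $k$.

For the third, a vector bundle on $\cG_{k^{(p)}}$ is of finite presentation, so it
comes from $\cG_L$ for some finite subextension $L/k$. The degree of $L/k$ is prime
to $p$, and faithfulness is a condition on geometric fibers.
\end{proof}

\section{Relative faithful rank}\label{sec:relative}

Let $f:\cX\to\cY$ be a morphism of finite $p$-gerbes over $k$ which is
\emph{locally full}, that is, surjective on geometric inertia groups. Let
$\rdim(f)$ be the least rank of a vector bundle on $\cX$ on which the kernel of this
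surjection acts faithfully. Let $\rdim_p(f)$ be the minimum of $\rdim(f_L)$ over the
finite extensions $L/k$ of degree prime to $p$.

\begin{theo}[{Yang \cite[Theorem~1.3]{Yang}}]\label{thm:relative}
We have
\[
\sup_{K/k,\ y\in\cY(K)}\ed_K(\cX_y;p)=\rdim_p(f)=\rdim(f_{k^{(p)}}).
\]
Moreover, there are an extension $K/k^{(p)}$ and an object $y\in\cY(K)$ for which
$\ed_K(\cX_y;p)$, $\ed_K(\cX_y)$ and $\rdim(\cX_y)$ all equal this number.
\end{theo}

\begin{proof}
A bundle as in the definition of $\rdim(f)$ restricts to a faithful bundle on each
fiber, so $\rdim(\cX_y)\le\rdim(f)$. Arguing as in Section~\ref{sec:localization},
we get
\[
\ed_K(\cX_y;p)\le\rdim_p(f)\le\rdim(f_{k^{(p)}})
\]
for all $y$. In view of Proposition~\ref{prop:upper}, it remains to find a fiber
with $\ed_K(\cX_y;p)\ge\rdim(f)$ when $k$ is $p$-special.

Apply the construction of Lemma~\ref{lem:presentation} to an object $x\in\cX(l)$ and
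to its image $f(x)$. This identifies $f$ with
$[\Spec l/G]\to[\Spec l/(G/N)]$ for a normal subgroup $N$ of $G$ contained in $P$.
Proposition~\ref{prop:tight} gives a tight representation $V$ of dimension
$\rdim(f)$ which is faithful on $N$ and has all $z_i\in N$.

Let $R$ be the polynomial ring over $l$ in $e=[G:N]$ variables, indexed by $G/N$ and
permuted by $G$. Let $l'$ be its fraction field and put $K=(l')^G$. The kernel of
$G$ on $l'$ is $N$. So $l'/K$ defines an object $y\in\cY(K)$, and
$\cX_y=[\Spec l'/G]$. By Theorem~\ref{thm:lower} it suffices to show that
$V\otimes_ll'$ is tight. Only condition (ii) needs proof.

Let $M$ be a representation over $l'$ on which $z_i$ acts as a scalar different from
$1$. Choose a finite-dimensional $G$-stable $l$-subspace $M_0$ which spans $M$ over
$l'$. Put $M_a=R_{\le a}M_0$, where $R_{\le a}$ is the space of polynomials of degree
at most $a$. Each $M_a$ is a representation over $l$ on which $z_i$ acts as the same
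scalar, so $n_i\mid\dim_lM_a$. For large $a$, the Hilbert function
$a\mapsto\dim_lM_a$ is a polynomial whose $e$th difference is the rank of the
$R$-module $RM_0$. This rank is $\dim_{l'}M$. Hence $n_i\mid\dim_{l'}M$.
\end{proof}

\end{document}
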